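\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage{a4wide}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Reps}{\operatorname{Rep}}
\newcommand{\Cyc}{\operatorname{Cyc}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Cyclic products without intertwining integrals]
{Cyclic products for general linear $p$-adic groups,\\ without intertwining integrals}
\author{Claude}
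\date{Autonomous unpublished manuscript}

\begin{abstract}
Gurevich and M\'inguez showed that a parabolic induction product
$\pi_1\times\cdots\times\pi_k$ of irreducible representations of $p$-adic general linear groups is a quotient of a standard representation, provided that each $\pi_i\times\pi_j$ ($i<j$) is such a quotient and that $\pi_i\times\pi_i$ is irreducible for $i\le k-2$. We give a short proof that assumes only the basic properties of parabolic induction and of the Langlands--Zelevinsky classification. The theory of standard intertwining operators is replaced by the compactness of a finite-dimensional sphere, and Gelfand--Kazhdan duality is not needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a non-Archimedean local field. Parabolic induction defines a product $\times$ on the smooth representations of the groups $\GL_n(F)$. Each irreducible representation is the unique irreducible quotient $L(\m)$ of a standard representation $\Sigma(\m)$, indexed by a multisegment $\m$. A product $L(\m_1)\times\cdots\times L(\m_k)$ always has $L(\m_1+\cdots+\m_k)$ among its constituents, and one would like to know when this constituent is the only irreducible quotient. This happens when the product is \emph{cyclic}, meaning that it is a quotient of a standard representation.

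The case of two factors is the subject of conjectures of Lapid and M\'inguez \cite{LM20}. Gurevich and M\'inguez \cite{GM} proved that a longer product is cyclic once all its ordered pairs of factors are, provided that the first $k-2$ factors are \emph{square-irreducible}, that is, $\pi_i\times\pi_i$ is irreducible. The purpose of this note is to give a simpler proof of their result, which is Theorem \ref{thm:main} below.

The proof in \cite{GM} is modelled on the normal sequences of Kashiwara and Kim \cite{KK}. It goes back to an argument of Kang, Kashiwara, Kim and Oh \cite{KKKO}, which was brought to $p$-adic groups in \cite{LM18}. For quantum affine algebras, Hernandez \cite{H10,H19} treats the analogous questions with no assumption on squares, by means of $q$-characters and deformed $R$-matrices. We do not attempt to remove that assumption here.

We keep the central device of \cite{KKKO} and \cite{GM}, which is to move an extra copy of $\pi_1$ across the product $\Pi=\pi_1\times\cdots\times\pi_k$. In those works the motion has to respect \emph{every} subrepresentation of $\Pi$. It must therefore be functorial, and in \cite{GM} this is what calls for the standard intertwining integrals, their meromorphic continuation and their factorization \cite[IV]{W}.

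Our observation is that only \emph{one} subrepresentation matters, namely the image $\tau$ of a standard representation in $\Pi$. After a small twist of the extra copy, its product with $\tau$ is cyclic, and this forces any homomorphism to respect $\tau$. So we may move the twisted copy by arbitrarily chosen isomorphisms, and let the twist tend to zero along a subsequence.

The same passage to the limit constructs $\tau$, and so replaces the lifting result \cite[Lemma 4.2(5)]{LM16} quoted in \cite{GM}. We never have to determine the image of an operator between two-fold products, which disposes of Gelfand--Kazhdan duality. Of the three-factor lemma (\cite[Lemma 3.1]{KKKO}, \cite[Lemma 2.1 and Corollary 2.2]{LM18}) we need only a special case, and we prove it in a few lines. Apart from generalities on induced representations, the proof quotes just the four classical facts listed in Section \ref{sec:seg}.

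\section{Preliminaries}

\subsection{Representations of non-Archimedean $\GL_n$}

Put $G_n=\GL_n(F)$ and $K_n=\GL_n(\mathcal O_F)$. Let $\Reps$ stand for the smooth complex representations of finite length of the groups $G_n$, and $\Irr$ for the irreducible ones. We write $[M]$ for the class of $M\in\Reps$ in the Grothendieck group, ordered as usual. An irreducible representation \emph{occurs} in $M$ if it is isomorphic to a subquotient of $M$. For $s\in\R$ we put $M(s)=M\otimes|\det|^s$.

\subsection{Parabolic induction}

The product $\times$ is normalized induction from a block upper triangular subgroup $P$. It is associative, exact in each variable, and commutative on the Grothendieck group.

We always realize $M_1\times\cdots\times M_k$ by restricting functions to $K=K_n$, that is, on the space
\[
\Ind_{P\cap K}^{K}(M_1\otimes\cdots\otimes M_k)\;.
\]
Twisting the factors does not change this space, its $K$-action, the subspaces induced from subrepresentations, or the identifications given by induction in stages.

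Here is the special case of the three-factor lemma. The use of values at the identity follows Henniart's formulation in \cite[Lemma 2.1]{LM18}.

\begin{lemma}\label{lem:values}
Let $X,Y\in\Reps$ and $\pi\in\Irr$. Let $\sigma\subset X\times\pi$ and $\tau\subset Y\times X$ be subrepresentations with $Y\times\sigma\subset\tau\times\pi$. If $\sigma\not\subset\kappa\times\pi$ for every proper subrepresentation $\kappa$ of $X$, then $\tau=Y\times X$.
\end{lemma}

\begin{proof}
The values $f(1)$, $f\in\sigma$, form a subrepresentation of $X\otimes\pi$. Since $\pi$ is irreducible, it has the form $\kappa\otimes\pi$. Then $\sigma\subset\kappa\times\pi$, so $\kappa=X$.

Let $P$ and $K$ be the groups used to form $Y\times(X\times\pi)$, and let $K'\subset K$ be the compact group used for $Y\times X$, placed in the upper left corner. Regard the elements of $Y\times\sigma$ as lying in $(Y\times X)\times\pi$. Evaluation at $1$ is then the composition
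\[
\Ind_{P\cap K}^{K}(Y\otimes\sigma)\to\Ind_{P\cap K'}^{K'}(Y\otimes\sigma)\to
\Ind_{P\cap K'}^{K'}(Y\otimes X\otimes\pi)=(Y\times X)\otimes\pi\;.
\]
The first map restricts sections to the closed subset $(P\cap K')\backslash K'$ of the profinite space $(P\cap K)\backslash K$, so it is onto. The second is induced by the surjection $\sigma\to X\otimes\pi$, $f\mapsto f(1)$, so it is onto as well. By assumption, the image lies in $\tau\otimes\pi$.
\end{proof}

\subsection{Limits of homomorphisms}

By a \emph{family} we mean a product
\[
V_s=M_1(c_1s)\times\cdots\times M_k(c_ks)\;,\qquad s\in\R\;,
\]
with fixed $M_i\in\Reps$ and $c_i\in\{0,1\}$. Its members share one space $V$. This space is the union of the finite-dimensional spaces $V^U$ of vectors fixed by open subgroups $U\subset K$.

Write $g_s$ for the action of $g\in G_n$ on $V_s$. It multiplies the function $g_0f$ by the $s$-th power of a positive locally constant function on $K$. Hence $g_s:V^U\to V^{K\cap gUg^{-1}}$ is continuous in $s$.

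A sequence of $K$-equivariant maps $T_s:V\to W$ between two such spaces is said to \emph{converge} if it converges on each $V^U$. Convergence is preserved by composition. It is also preserved on passing to $\id\times T_s\times\id$, because that map acts on the finitely many values of a function.

The next lemma is a form of the familiar renormalization of intertwining maps, but no regularity in $s$ is assumed.

\begin{lemma}\label{lem:limit}
Let $V_s$ and $W_s$ be families of non-zero representations of $G_n$. Suppose that surjective homomorphisms $T_s:V_s\to W_s$ are given for $s$ in a sequence tending to $0$. After passing to a subsequence and multiplying each $T_s$ by a non-zero scalar, the $T_s$ converge to a non-zero homomorphism $T:V_0\to W_0$.
\end{lemma}

\begin{proof}
Choose $U$ so that $W^U\neq0$ and $V^U$ generates $V_0$. Each $T_s$ maps $V^U$ onto $W^U$. Scale these restrictions to have norm $1$, and pass to a subsequence along which they converge. Their limit is non-zero.

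Let $U'\subset K$ be any open subgroup, and let $e$ denote averaging over $U'$. The space $V^{U'}$ has a basis of the form $eg^i_0v^i$, with $g^i\in G_n$ and $v^i\in V^U$. The vectors $eg^i_sv^i$ converge to this basis, and their images $T_s(eg^i_sv^i)=eg^i_sT_sv^i$ converge too. Hence $T_s$ converges on $V^{U'}$. Letting $s\to0$ in $T_sg_s=g_sT_s$ shows that the limit is a homomorphism.
\end{proof}

\section{Cyclicity}

\subsection{Segments}\label{sec:seg}

For a cuspidal $\rho\in\Irr$ and integers $a\le b$, the \emph{segment} $\Delta=[a,b]_\rho$ is the set $\{\rho(a),\ldots,\rho(b)\}$, and its \emph{line} is $\{\rho(j):j\in\Z\}$. The unique irreducible quotient of $\rho(a)\times\cdots\times\rho(b)$ is denoted by $L(\Delta)$. We say that $[a,b]_\rho$ \emph{precedes} $[a',b']_\rho$ if $a<a'\le b+1\le b'$. Segments on different lines never precede one another.

A \emph{multisegment} is a formal sum $\m=\Delta_1+\cdots+\Delta_N$. Number its segments so that none precedes a later one. The \emph{standard representation} of $\m$ is then
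\[
\Sigma(\m)=L(\Delta_1)\times\cdots\times L(\Delta_N)\;.
\]
We use the following parts of the classification \cite{Z}. For its Langlands form, see \cite[Proposition 2.5 and Theorem 2.6]{LM16}.
\begin{itemize}
\item[(Z1)] Up to isomorphism, $\Sigma(\m)$ does not depend on the numbering. It has a unique irreducible quotient $L(\m)$, and $\m\mapsto L(\m)$ parametrizes $\Irr$.
\item[(Z2)] $L(\m)$ occurs exactly once in $\Sigma(\m)$, and $L(\m+\n)$ occurs in $L(\m)\times L(\n)$.
\item[(Z3)] If $L(\m)$ occurs in $\Sigma(\n)$ and $L(\n)$ occurs in $\Sigma(\m)$, then $\m=\n$.
\item[(Z4)] If $\m$ and $\n$ have no line in common, then $L(\m)\times L(\n)$ is irreducible.
\end{itemize}

Let $\m(s)$ be the result of twisting every segment of $\m$ by $|\det|^s$. Comparing central characters, we see that $\m(s)$ and $\n$ have no line in common when $s\neq0$ is small enough. For such $s$, (Z1) and (Z4) give
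\begin{equation}\label{eq:generic}
\Sigma(\m)(s)\times\Sigma(\n)\cong\Sigma(\m(s)+\n)\;,\qquad
L(\m)(s)\times L(\n)\cong L(\n)\times L(\m)(s)\;.
\end{equation}

\subsection{Cyclic representations}

\begin{definition}[\cite{GM}]
A representation is \emph{cyclic} if it is a quotient of some $\Sigma(\m)$. We write $\Cyc(\pi_1,\ldots,\pi_k)$ when $\pi_1\times\cdots\times\pi_k$ is cyclic.
\end{definition}

The following bookkeeping is well known. Part (3) is contained in \cite[Proposition 3.4]{GM}, and we repeat its proof.

\begin{lemma}\label{lem:top}
\leavevmode
\begin{enumerate}
\item If $M$ is a quotient of $\Sigma(\m)$, then $L(\m)$ occurs in every non-zero quotient of $M$, and in no proper subrepresentation of $M$.
\item If $[M]\le[\Sigma(\m)]$ and $[N]\le[\Sigma(\n)]$, then $[M\times N]\le[\Sigma(\m+\n)]$. Moreover, $L(\m+\n)$ occurs in $M\times N$ if and only if $L(\m)$ occurs in $M$ and $L(\n)$ occurs in $N$.
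\item If $L(\m_1)\times\cdots\times L(\m_k)$ is cyclic, then it is a quotient of $\Sigma(\m_1+\cdots+\m_k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is immediate from (Z1) and (Z2).

The inequality in (2) holds because $[\Sigma(\m)\times\Sigma(\n)]=[\Sigma(\m+\n)]$. By (Z2), the single occurrence of $L(\m+\n)$ in this class lies in $[L(\m)\times L(\n)]$. It therefore lies in no other product of a constituent of $\Sigma(\m)$ with one of $\Sigma(\n)$. This proves (2).

In (3), put $\m=\m_1+\cdots+\m_k$ and let the product be a quotient of $\Sigma(\n)$. Both $L(\m)$ and $L(\n)$ occur in it, and its class is bounded by both $[\Sigma(\m)]$ and $[\Sigma(\n)]$. Now apply (Z3).
\end{proof}

\begin{proposition}\label{prop:twist}
Let $M$ and $N$ be non-zero quotients of $\Sigma(\m)$ and $\Sigma(\n)$.
\begin{enumerate}
\item For small $s\neq0$, the product $M(s)\times N$ is a quotient of $\Sigma(\m(s)+\n)$.
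\item There is a non-zero homomorphism $\Sigma(\m+\n)\to M\times N$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) follows from \eqref{eq:generic} and exactness. For (2), take the product that defines $\Sigma(\m+\n)$ and twist by $s$ the factors that come from $\m$. This gives a family $V_s$ with $V_0=\Sigma(\m+\n)$. For small $s\neq0$ it is still true that no segment precedes a later one, so $V_s\cong\Sigma(\m(s)+\n)$. By (1), $V_s$ maps onto $M(s)\times N$, and Lemma \ref{lem:limit} applies.
\end{proof}

\section{Proof of the main theorem}

\begin{theorem}[{\cite[Theorem 4.2]{GM}}]\label{thm:main}
Suppose that $\pi_1,\ldots,\pi_k\in\Irr$ satisfy $\Cyc(\pi_i,\pi_j)$ whenever $i<j$, and that $\pi_i\times\pi_i$ is irreducible for $i\le k-2$. Then $\Cyc(\pi_1,\ldots,\pi_k)$ holds.

More precisely, if $\pi_i=L(\m_i)$ and $\m=\m_1+\cdots+\m_k$, then $\pi_1\times\cdots\times\pi_k$ is a quotient of $\Sigma(\m)$, and so $L(\m)$ is its unique irreducible quotient.
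\end{theorem}

\begin{proof}
For $k\le2$ this is Lemma \ref{lem:top}(3). Let $k\ge3$, and put
\[
\pi=\pi_1\;,\qquad X=\pi_2\times\cdots\times\pi_k\;,\qquad\Pi=\pi\times X\;.
\]
By induction, $X$ is a quotient of $\Sigma(\m_2+\cdots+\m_k)$. Proposition \ref{prop:twist}(2) gives a non-zero homomorphism $\Sigma(\m)\to\Pi$. Let $\tau$ be its image. Since $L(\m)$ occurs just once in $\Pi$ and occurs in $\tau$, it does not occur in $\Pi/\tau$. We will show that $\tau=\Pi$.

By \eqref{eq:generic} and Lemma \ref{lem:limit}, there are a sequence of non-zero numbers $s\to0$ and isomorphisms
\[
T_{j,s}:\pi(s)\times\pi_j\to\pi_j\times\pi(s)\;,\qquad j=1,\ldots,k\;,
\]
which converge to non-zero homomorphisms $T_j:\pi\times\pi_j\to\pi_j\times\pi$. As $\pi\times\pi$ is irreducible, $T_1$ is a scalar, and we rescale so that $T_1=\id$. Let $R:\pi\times X\to X\times\pi$ be the composition of the maps $\id\times T_j\times\id$, for $j=2,\ldots,k$ in turn.

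\smallskip
\emph{Step 1: $\pi\times R(\tau)\subset\tau\times\pi$.}
Composing the maps $\id\times T_{j,s}\times\id$ for $j=1,\ldots,k$ gives homomorphisms
\[
S_s:\pi(s)\times\Pi\to\Pi\times\pi(s)\;.
\]
For small $s$, the subrepresentation $\pi(s)\times\tau$ is a quotient of $\Sigma(\m_1(s)+\m)$, by Proposition \ref{prop:twist}(1). On the other hand, $L(\m_1(s)+\m)$ does not occur in $(\Pi/\tau)\times\pi(s)$, by Lemma \ref{lem:top}(2). So every homomorphism from the first of these representations to the second is zero. In particular,
\[
S_s(\pi(s)\times\tau)\subset\tau\times\pi(s)\;.
\]
The spaces $\pi(s)\times\tau$ and $\tau\times\pi(s)$ do not depend on $s$. Since $T_1=\id$, the maps $S_s$ converge to $\id_\pi\times R$, and the inclusion follows.

\smallskip
\emph{Step 2: $L(\m)$ occurs in $R(\tau)$.}
Let $j\ge2$. By hypothesis and Lemma \ref{lem:top}(3), $\pi\times\pi_j$ is a quotient of $\Sigma(\m_1+\m_j)$. Its subrepresentation $\Ker T_j$ is proper, so $L(\m_1+\m_j)$ does not occur in it. By Lemma \ref{lem:top}(2), $L(\m)$ does not occur in
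\[
\Ker(\id\times T_j\times\id)=\pi_2\times\cdots\times\pi_{j-1}\times\Ker T_j\times\pi_{j+1}\times\cdots\times\pi_k\;.
\]
Thus $L(\m)$, which occurs in $\tau$, survives each of the maps that make up $R$.

\smallskip
\emph{Step 3: $\tau=\Pi$.}
Let $\kappa$ be a proper subrepresentation of $X$. By Lemma \ref{lem:top}(1) and (2), $L(\m)$ does not occur in $\kappa\times\pi$. Hence $R(\tau)\not\subset\kappa\times\pi$, by Step 2. In view of Step 1, Lemma \ref{lem:values} applies with $Y=\pi$ and $\sigma=R(\tau)$, and gives $\tau=\Pi$.
\end{proof}

The irreducibility criterion follows by duality, as in \cite{GM}.

\begin{corollary}[{\cite[Corollary 4.3]{GM}}]
Suppose that at most two of $\pi_1,\ldots,\pi_k\in\Irr$ fail to be square-irreducible. Then $\pi_1\times\cdots\times\pi_k$ is irreducible exactly when all the products $\pi_i\times\pi_j$, $i<j$, are irreducible.
\end{corollary}

\begin{proof}
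The irreducibility of a product does not depend on the order of its factors. So the condition is necessary by exactness, and for sufficiency we may put the two exceptional factors last. Theorem \ref{thm:main} then applies to $\Pi=\pi_1\times\cdots\times\pi_k$ and to its contragredient $\pi_1^\vee\times\cdots\times\pi_k^\vee$.

Taking contragredients is additive on multisegments \cite[Proposition 2.5(7) and Theorem 2.6]{LM16}, so $L(\m)^\vee$ is a quotient of $\Pi^\vee$. Thus $L(\m)$ is a subrepresentation of $\Pi$. By Lemma \ref{lem:top}(1), it is not a proper one.
\end{proof}

\begin{remark}
Since Gelfand--Kazhdan duality was not used, the proof applies equally to $\GL_n(D)$, for a central division algebra $D$ over $F$. One twists by powers of the absolute value of the reduced norm and takes segments in the sense of \cite{LM16}, where (Z1)--(Z4) are available in that generality.
\end{remark}

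\end{document}
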